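\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\D{\Delta}
\def\la{\lambda}
\def\pa{\partial}
\def\CB{\mathfrak{B}(p)}
\def\tr{\mathop{\rm tr}\nolimits}
\def\PF{\noindent{\it Proof.}\ \ }
\def\QED{\hfill$\Box$\medskip}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\begin{center}
{\bf\Large An elementary proof of the classification of finite irreducible conformal modules over Lie conformal algebras of Block type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
\noindent{\bf Abstract.}
Su, Xia and Yuan classified the finite irreducible conformal modules over the Lie conformal algebras $\CB$ of Block type, $p\ne0$. We give a short proof of their theorem that uses only linear algebra and Schur's lemma. A dimension count shows that almost all generators of $\CB$ act as zero, and a trace computation determines the action of the last generator that does not. The lists of free modules of rank one and of finite irreducible modules over the quotients $\mathfrak{b}(n)$ follow.

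\medskip
\noindent{\bf Key words:} finite conformal module; Lie conformal algebra of Block type; singular vector

\noindent{\it Mathematics Subject Classification (2020):} 17B10; 17B65; 17B68; 17B69.\par}

\section{Introduction}

Lie conformal algebras were defined by Kac \cite{K} as an algebraic model for operator product expansions. For those of finite rank there is a structure theory, due to D'Andrea and Kac \cite{DK}, and a representation theory, begun by Cheng and Kac \cite{CK}. Much less is known in infinite rank.

This paper concerns the {\it Lie conformal algebras of Block type} $\CB$, where $0\ne p\in\C$. The algebra $\CB$ is the free $\C[\pa]$-module on generators $L_i$, $i\in\Z_+=\{0,1,2,\ldots\}$, with
\begin{equation}\label{bracket}
[L_i\,{}_\la\,L_j]=\big((i+p)\pa+(i+j+2p)\la\big)L_{i+j}.
\end{equation}
The element $\frac1pL_0$ generates a copy of the Virasoro conformal algebra. Su, Xia and Yuan \cite[Theorem~5.1]{SXY} found all nontrivial finite irreducible conformal modules (FICMs) over $\CB$, and deduced the same classification for certain finite quotients $\mathfrak b(n)$. Their answer is shown below; the modules are the free modules of rank one defined in \eqref{modules}.

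\begin{center}\small
\begin{tabular}{c|c|c}
\hline
Algebra & Nontrivial FICMs & Reference\\
\hline
$\CB$, $p\ne-1$ & $M_{\D,\a}$, \ $\D\ne0$ & Theorem~\ref{main}\\
$\mathfrak B(-1)$ & $M_{\D,\a,\b}$, \ $(\D,\b)\ne(0,0)$ & Theorem~\ref{main}\\
$\mathfrak b(n)$, $n>1$ & $M_{\D,\a}$, \ $\D\ne0$ & Corollary~\ref{cor-b}\\
$\mathfrak b(1)$ & $M_{\D,\a,\b}$, \ $(\D,\b)\ne(0,0)$ & Corollary~\ref{cor-b}\\
\hline
\end{tabular}
\end{center}

The proof in \cite{SXY} has two stages. The first, modelled on Su and Yue \cite{SY}, shows that $L_i$ acts as zero for large $i$. It uses the classification of Virasoro modules, a composition series, and functional equations in four cases. The second treats the resulting finite quotient. It uses a double induction over a family of finite-dimensional Lie algebras, with a separate discussion for positive rational $p$, and then the classification of modules of rank one.

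The closest later work is that of Xu and Hong \cite{XH} on a class of graded algebras that has $\CB$ among its examples. For the first stage they also use composition series and functional equations. For the second they invoke the conformal Cartan--Jacobson theorem of \cite{DK}. Another route through the second stage is the theorem of Xu, Hong and Wu \cite{XHW} on finite algebras whose semisimple quotient is the Virasoro algebra. It rests on the conformal Lie theorem and on results of \cite{BDK}.

We keep the two stages and replace each by one short argument.
\begin{itemize}
\item In an irreducible module of rank $r$, weight spaces have dimension at most $r$. Hence any $r^2+1$ operators between two of them are linearly dependent. Such a dependence gives a nonzero polynomial that would have infinitely many roots if infinitely many $L_i$ acted nontrivially (Lemma~\ref{truncation}).
\item If $L_k$ is the last generator acting nontrivially and $k\ge1$, then one of its modes is invertible on a finite-dimensional space. Writing this mode as a commutator and taking traces gives $k=1$ and $p=-1$ at once.
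\end{itemize}
No composition series, functional equation, form of Lie's theorem or earlier classification is needed, not even the classification for the Virasoro algebra. The argument is the same for all $p$. We carry out the first stage only for irreducible modules, since this is all that the theorem requires.

Several ingredients are borrowed. Lemmas~\ref{bounds}(1) and~\ref{bottom} adapt the method of Cheng and Kac \cite{CK}, which studies the vectors killed by as many modes as possible. The bound in Lemma~\ref{bounds}(2) appears in \cite[Section~3]{XH} for what are there called completely non-trivial Virasoro modules. Linear dependence of operators on weight spaces of bounded dimension is a familiar tool for Virasoro modules. The trace device is classical, and a special case of it occurs in the proof of \cite[Lemma~3.3]{SXY}.

Section~2 fixes notation. Section~3 contains three lemmas, the last of which is the first stage. Section~4 describes the modules in the table. Section~5 proves the classification and its corollaries.

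\section{Preliminaries}

\subsection{Definitions}

We follow the terminology of \cite{K,CK}.

\begin{defi}\rm
A {\it conformal module} over a Lie conformal algebra $R$ is a $\C[\pa]$-module $M$ with a linear map $R\otimes M\to M[\la]$, $a\otimes u\mapsto a\,{}_\la\,u$, such that
$$
(\pa a)\,{}_\la\,u=-\la\,a\,{}_\la\,u,\qquad a\,{}_\la\,\pa u=(\pa+\la)\,a\,{}_\la\,u,\qquad
[a\,{}_\la\,,\,b\,{}_\mu\,]\,u=[a\,{}_\la\,b]\,{}_{\la+\mu}\,u.
$$
It is {\it finite} if it is finitely generated over $\C[\pa]$, and {\it nontrivial} if $a\,{}_\la\,u\ne0$ for some $a$ and $u$. A {\it submodule} is a $\C[\pa]$-submodule $M'$ with $R\,{}_\la\,M'\subset M'[\la]$. A nonzero module is {\it irreducible} if its only submodules are $0$ and itself.
\end{defi}

For $R=\CB$, the last axiom reads
\begin{equation}\label{axiom}
[L_i\,{}_\la\,,\,L_j\,{}_\mu\,]\,u=\big((j+p)\la-(i+p)\mu\big)\,L_{i+j}\,{}_{\la+\mu}\,u.
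\end{equation}
For $n\ge1$, we write $\mathfrak b(n)$ for the quotient of $\mathfrak B(-n)$ by the ideal $\bigoplus_{i>n}\C[\pa]L_i$.

\subsection{Action of the annihilation algebra}

On a conformal $\CB$-module $M$, define the {\it modes} $L_{i,m}$ by
$$
L_i\,{}_\la\,u=\sum_{m\ge-1}\frac{\la^{m+1}}{(m+1)!}\,L_{i,m}u .
$$
For given $i$ and $u$, only finitely many $L_{i,m}u$ are nonzero. Comparing coefficients in the axioms gives
\begin{equation}\label{modes}
\begin{aligned}
{[L_{i,m},L_{j,n}]}&=\big((j+p)(m+1)-(i+p)(n+1)\big)L_{i+j,m+n},\\
[\pa,L_{i,m}]&=-(m+1)L_{i,m-1},
\end{aligned}
\end{equation}
where $L_{i,-2}=0$. Put $e_s=\frac1pL_{0,s}$ for $s\ge-1$. Then
\begin{equation}\label{vir}
[e_s,L_{i,m}]=\Big((s+1)\frac ip+s-m\Big)L_{i,m+s}.
\end{equation}
For $\g\in\C$, the {\it weight space} $M^\g$ is the kernel of $e_0-\g$. By \eqref{vir} with $s=0$,
\begin{equation}\label{weights}
L_{i,m}M^\g\subset M^{\g+i/p-m},\qquad e_sM^\g\subset M^{\g-s}.
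\end{equation}
A nonzero $v\in M^\g$ is a {\it singular vector of weight} $\g$ if $e_sv=0$ for all $s\ge1$. We do not assume that $M$ is the sum of its weight spaces.

The following facts are standard; for (1), compare \cite[Lemma~8.2]{DK}.

\begin{prop}\label{standard}
Let $M$ be a nontrivial FICM over $\CB$.
\begin{itemize}
\item[\rm(1)] $M$ is a free $\C[\pa]$-module.
\item[\rm(2)] A linear operator on $M$ that commutes with $\pa$ and all $L_{i,m}$ is a scalar. In particular, $e_{-1}=\pa+\a$ for some $\a\in\C$.
\end{itemize}
\end{prop}

\PF (1) If $f(\pa)u=0$ with $f\ne0$, then $f(\pa+\la)\,L_i\,{}_\la\,u=0$. The leading coefficient in $\la$ shows that $L_i\,{}_\la\,u=0$. So the torsion of $M$ is a submodule with trivial action. It is not $M$, so it is $0$.

(2) This is Dixmier's form of Schur's lemma. By irreducibility, the operators in question form a division algebra over $\C$. A nonscalar one would be transcendental over $\C$ and would make $M$ a vector space over $\C(z)$. This is impossible, because $M$ has countable dimension over $\C$ and $\C(z)$ does not. Finally, $e_{-1}-\pa$ commutes with $\pa$ and all $L_{i,m}$ by \eqref{modes} and \eqref{vir}.
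\QED

\section{Three technical lemmas}

Throughout this section, $M$ is a nontrivial FICM over $\CB$ and $r$ is its rank over $\C[\pa]$.

\begin{lemm}\label{bounds}
\begin{itemize}
\item[\rm(1)] Let $k\ge0$, $n\ge-1$, and let $U\subset M$ be a subspace. If $L_{k,n}$ is injective on $U$ and $L_{k,m}U=0$ for all $m>n$, then $\dim U\le r$.
\item[\rm(2)] $\dim M^\g\le r$ for every $\g\in\C$.
\item[\rm(3)] Only finitely many numbers occur as weights of singular vectors.
\end{itemize}
\end{lemm}

\PF (1) For $0\ne u\in U$, the polynomial $L_k\,{}_\la\,\pa^ju=(\pa+\la)^jL_k\,{}_\la\,u$ has degree exactly $n+1+j$ in $\la$. So a relation $\sum_j\pa^ju_j=0$ with $u_j\in U$ forces all $u_j=0$. Thus a $\C$-basis of $U$ is linearly independent over $\C[\pa]$.

(2) In a relation $\sum_j(\pa+\a)^ju_j=0$ with $u_j\in M^\g$, the $j$-th term has weight $\g+j$, since $\pa+\a=e_{-1}$. So every term vanishes, and all $u_j=0$ because $M$ is free. Conclude as in (1).

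(3) Apply (1) with $k=n=0$ to the span of the singular vectors of nonzero weight.
\QED

\begin{lemm}\label{bottom}
Suppose that $L_k\,{}_\la\,u\ne0$ for all $0\ne u\in M$. Let $n+1$ be the least degree in $\la$ of these polynomials, and put
$$
W=\{u\in M\mid L_{k,m}u=0\ \mbox{for all}\ m>n\}\ne0.
$$
Then $L_{k,n}$ is injective on $W$. Moreover, $W$ is finite-dimensional, is stable under $e_s$ for $s\ge0$, and contains a singular vector.
\end{lemm}

\PF The minimality of $n$ gives the injectivity, and then $\dim W\le r$ by Lemma~\ref{bounds}(1). For $u\in W$, $s\ge0$ and $m>n$, formula \eqref{vir} gives $L_{k,m}e_su\in\C L_{k,m+s}u=0$. Hence $e_sW\subset W$. Choose an eigenvector of $e_0$ in $W$ whose eigenvalue has least real part. It is singular by \eqref{weights}.
\QED

\begin{lemm}\label{truncation}
There is $k\ge0$ such that $L_i\,{}_\la\,M=0$ for all $i>k$, while $L_k\,{}_\la\,u\ne0$ for all $0\ne u\in M$.
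\end{lemm}

\PF Since $L_{0,-1}=p(\pa+\a)$ is injective, Lemma~\ref{bottom} applies to $L_0$. It provides a singular vector $v$, of weight $\D$ say. We claim that the set $I=\{i\mid L_i\,{}_\la\,v\ne0\}$ is finite.

Suppose that $I$ is infinite. For $i\in I$, let $m_i$ be the largest $m$ with $L_{i,m}v\ne0$. By \eqref{vir},
\begin{equation}\label{lower}
e_sL_{i,m}v=\Big((s+1)\frac ip+s-m\Big)L_{i,m+s}v\qquad(s\ge1).
\end{equation}
So $L_{i,m_i}v$ is singular, of weight $\D+i/p-m_i$. By Lemma~\ref{bounds}(3), we may replace $I$ by an infinite subset on which $i/p-m_i$ has a constant value $d$. The $m_i$ are then distinct integers $\ge-1$. Discarding finitely many $i$, we may assume that all $m_i\ge N$, where $N=r^2+1$.

The $N$ operators $e_1^{N-s}e_s$, $1\le s\le N$, map $M^{\D+d+N}$ to $M^{\D+d}$. By Lemma~\ref{bounds}(2), the space of linear maps between these two spaces has dimension at most $r^2$. Hence there are scalars $c_s$, not all zero, with
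\begin{equation}\label{dependence}
\sum_{s=1}^Nc_s\,e_1^{N-s}e_s=0\quad\mbox{on}\ M^{\D+d+N}.
\end{equation}
Take $i\in I$, and put $u_t=L_{i,m_i-t}v\in M^{\D+d+t}$ for $0\le t\le N$. Since $m_i=i/p-d$, formula \eqref{lower} becomes
$$
e_su_t=\Big(s\,\frac ip+s+d+t\Big)u_{t-s}\qquad(1\le s\le t).
$$
Therefore $e_1^{N-s}e_su_N=P_s(i/p)\,u_0$, where
$$
P_s(x)=(sx+s+d+N)\prod_{t=1}^{N-s}(x+1+d+t).
$$
The polynomials $P_s$ do not depend on $i$, and their degrees $N-s+1$ are distinct. So $\sum_sc_sP_s\ne0$. But $u_0\ne0$, so applying \eqref{dependence} to $u_N$ shows that $\sum_sc_sP_s$ vanishes at $i/p$ for every $i\in I$. This contradiction proves the claim.

Now let $K_j=\{u\in M\mid L_i\,{}_\la\,u=0\ \mbox{for all}\ i\ge j\}$. By \eqref{modes}, each $K_j$ is a submodule, so it is $0$ or $M$. We have $K_0=0$ because $M$ is nontrivial, and $v\in K_j$ for large $j$ by the claim. Hence $K_k=0$ and $K_{k+1}=M$ for some $k$, which is the assertion.
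\QED

\section{The rank one case}

For $\D,\a,\b\in\C$, let $M_{\D,\a,\b}$ be the free module $\C[\pa]v$ with
\begin{equation}\label{modules}
L_0\,{}_\la\,v=p(\pa+\D\la+\a)v,\qquad L_1\,{}_\la\,v=\b v,\qquad L_i\,{}_\la\,v=0\quad(i\ge2),
\end{equation}
and write $M_{\D,\a}=M_{\D,\a,0}$. Substitution in \eqref{axiom} gives an identity unless $\{i,j\}=\{0,1\}$, where it gives $(1+p)\b=0$. Thus $M_{\D,\a}$ is a conformal $\CB$-module for every $p$, and $M_{\D,\a,\b}$ is one for $p=-1$. A free generator is unique up to a scalar, so different parameters give nonisomorphic modules.

\begin{prop}\label{rank-one}
Let $\C[\pa]v$ be a free conformal $\CB$-module of rank one, with $L_i\,{}_\la\,v=h_i(\pa,\la)v$, and let $0\ne f\in\C[\pa]$. Then $\C[\pa]f(\pa)v$ is a submodule if and only if $f(\pa)$ divides every $h_i$.

In particular, $M_{\D,\a,\b}$ is irreducible if and only if $(\D,\b)\ne(0,0)$. The only nonzero proper submodule of $M_{0,\a}$ is $(\pa+\a)M_{0,\a}\cong M_{1,\a}$.
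\end{prop}

\PF We have $L_i\,{}_\la\,f(\pa)v=f(\pa+\la)h_i(\pa,\la)v$, and $f(\pa)$ is coprime to $f(\pa+\la)$ in $\C[\pa,\la]$. This proves the criterion. Every nonzero $\C[\pa]$-submodule has the form $\C[\pa]f(\pa)v$, so the remaining statements follow from \eqref{modules}.
\QED

\section{Classification theorem}

\begin{theo}[Su--Xia--Yuan]\label{main}
Up to isomorphism, the nontrivial finite irreducible conformal modules over $\CB$ are the following.
\begin{itemize}
\item[\rm(1)] For $p\ne-1$: the modules $M_{\D,\a}$ with $\D,\a\in\C$ and $\D\ne0$.
\item[\rm(2)] For $p=-1$: the modules $M_{\D,\a,\b}$ with $\D,\a,\b\in\C$ and $(\D,\b)\ne(0,0)$.
\end{itemize}
\end{theo}

\PF These modules are irreducible by Proposition~\ref{rank-one}. Conversely, let $M$ be a nontrivial FICM. Take $k$ from Lemma~\ref{truncation}. For this $k$, take $n\ge-1$, $W$ and a singular vector $v\in W$ from Lemma~\ref{bottom}. If $\D$ is the weight of $v$, then
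$$
L_0\,{}_\la\,v=p(e_{-1}+\la e_0)v=p(\pa+\D\la+\a)v.
$$
If $k=0$, then $v$ satisfies \eqref{modules} with $\b=0$.

Suppose that $k\ge1$, and put $X=L_{k,n}$. For $j\ge1$, the modes of $L_j$ commute with those of $L_k$, because $L_{j+k}$ acts as zero. So they preserve $W$ and commute with $X$. In particular, $X$ preserves $W$ and is invertible on it. The modes $L_{0,s}$ with $s\ge0$ also preserve $W$.

If operators $Y$ and $Z$ preserve $W$, $Y$ commutes with $X$, and $[Z,Y]=cX$, then $c=0$, since
$$
c\dim W=\tr_W\big(X^{-1}[Z,Y]\big)=\tr_W\,[X^{-1}Z,Y]=0.
$$
We apply this to the following instances of \eqref{modes} and \eqref{vir}:
$$
[L_{k-j,n+1},L_{j,-1}]=(j+p)(n+2)X\quad(1\le j\le k),\qquad
[e_0,X]=\Big(\frac kp-n\Big)X.
$$
The first gives $j=-p$ for every $j$ with $1\le j\le k$, so $k=1$ and $p=-1$. The second then gives $n=-1$. By \eqref{modes} with $p=-1$, the operator $X=L_{1,-1}$ commutes with $\pa$ and with all modes. So it is a scalar $\b$, by Proposition~\ref{standard}(2). Since $v\in W$, we obtain $L_1\,{}_\la\,v=\b v$, and again $v$ satisfies \eqref{modules}.

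In both cases $\C[\pa]v$ is a nonzero submodule, so it equals $M$. As $M$ is free, $M\cong M_{\D,\a,\b}$, where $\b=0$ unless $p=-1$. Proposition~\ref{rank-one} gives $(\D,\b)\ne(0,0)$.
\QED

The classification of free modules of rank one \cite[Theorem~4.1]{SXY} was not used above. It is now a consequence.

\begin{coro}\label{cor-rank-one}
A nontrivial free conformal $\CB$-module of rank one is isomorphic to some $M_{\D,\a}$ if $p\ne-1$, and to some $M_{\D,\a,\b}$ if $p=-1$.
\end{coro}

\PF Use the notation of Proposition~\ref{rank-one}, and let $f(\pa)$ be a monic polynomial of largest degree that divides all $h_i$. Then $\C[\pa]f(\pa)v$ is a nontrivial irreducible submodule. By Theorem~\ref{main},
$$
f(\pa+\la)h_i=f(\pa)g_i,\quad\mbox{where}\quad g_0=p(\pa+\D\la+\a),\quad g_1=\b,\quad g_i=0\ \ (i\ge2),
$$
and $\b=0$ unless $p=-1$. If $f=1$, we are done. Otherwise $f(\pa+\la)$ is a nonconstant divisor of both $g_0$ and $g_1$. This forces $f(\pa)=\pa+\a$, $\D=1$ and $\b=0$, and the given module is $M_{0,\a}$.
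\QED

\begin{coro}\label{cor-b}
The nontrivial FICMs over $\mathfrak b(n)$, and its nontrivial free conformal modules of rank one, are those given by Theorem~\ref{main} and Corollary~\ref{cor-rank-one} for $p=-n$.
\end{coro}

\PF A conformal $\mathfrak b(n)$-module is a conformal $\mathfrak B(-n)$-module on which $L_i$ acts as zero for $i>n$. Since $n\ge1$, all modules \eqref{modules} have this property.
\QED

\end{document}
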